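# On the exactness of Legendre-based LMI conditions for nonlinear time-delay systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper deals with the stability of systems with a polynomial right-hand side and one constant delay. For linear systems, the linear matrix inequalities (LMI) built on Legendre projections of the state are known to become necessary at a large order. For nonlinear systems, the available LMI conditions are only sufficient. We prove that necessity is recovered with functionals made of a polynomial in finitely many Legendre projections and a single standard integral term. The resulting LMI characterize exponential stability on a box, and the sublevel sets they certify exhaust the region of attraction. For stability on a box, we also give an explicit order, logarithmic in the inverse of a stability margin $\delta$, at which an LMI of size $\exp(O(\log^2(1/\delta)))$ is feasible. A family of four-dimensional systems shows that the logarithmic order is optimal.

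**Keywords:** Nonlinear systems with time-delay; Converse Lyapunov-Krasovskii theorems; Region of attraction; LMI; Sums of squares; Legendre polynomials.

## 1 Introduction

Delays and nonlinearities occur together in models of populations, networks and controlled processes. For such models, one needs to know which initial functions are attracted by an equilibrium, and whether other regimes coexist with it. The characteristic roots do not answer these questions, and Lyapunov-Krasovskii functionals are the main general tool. Converse theorems guarantee that such functionals exist [5], but they do not provide a finitely parameterized class in which to search.

For linear systems, such classes are known. Polynomial kernels entail no conservatism [17]. Seuret and Gouaisbaut [25] introduced a hierarchy of LMI based on the Bessel-Legendre inequality. Bajodek, Seuret and Gouaisbaut [2] proved that a hierarchy of this type is asymptotically necessary, and estimated the required order. A related test on the Lyapunov matrix is given in [1]. These converse results approximate the complete quadratic functional, which is specific to linear systems.

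For nonlinear systems, sum-of-squares conditions were developed in [15], and the Bessel-Legendre inequality was recently used in [8]. Domains of attraction are estimated in [24], and peak values in [13], where exactness of the relaxation is left as a conjecture. To our knowledge, no LMI test has been proved necessary in this setting. Without delay, exponentially stable systems admit polynomial and sum-of-squares Lyapunov functions on bounded sets [16, 18], and convergent inner approximations of the region of attraction are available [11]. The restriction to bounded sets cannot be removed [27].

This paper carries the program of [2] over to nonlinear systems. It addresses three questions.

- Is every exponentially stable polynomial time-delay system certified by an LMI of finite order?
- Do these LMI recover the whole region of attraction?
- How many Legendre polynomials are needed?

The first two answers are positive (Theorems 2 and 3). For stability on a box with margin $\delta$, the worst-case answer to the third is $\Theta(\log(1/\delta))$ (Theorems 3 and 4).

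Section 2 presents the LMI and proves their sufficiency. Section 3 proves the converse statement for the region of attraction. Section 4 proves it for stability on a box, with an explicit order $N^*$. Section 5 shows on an example that the growth of $N^*$ is sharp. Technical proofs are collected in the appendices.

*Notations:* The Euclidean norm is $|\cdot|$, and $j^2=-1$. For functions on $[-1,0]$, $\|\cdot\|$ and $\|\cdot\|_\infty$ are the $L^2$ and uniform norms. We write $H^1=H^1(-1,0;\mathbb R^m)$ and
$$|\varphi|_0^2=|\varphi(0)|^2+\|\varphi\|^2,\qquad |\varphi|_1^2=|\varphi(0)|^2+\|\varphi'\|^2 .$$
For $T$-periodic signals, $\oint$ is the integral over one period and $\|x\|_T^2=\oint|x|^2$. We set $x_t(\theta)=x(t+\theta)$ and $x^-(t)=x(t-1)$. The upper right Dini derivative is $D^+$.

The cone $\mathcal Q_d$ consists of the polynomials $\sigma_0+\sum_i(1-\xi_i^2)\sigma_i$, where the $\xi_i$ are the variables at hand and the $\sigma_i$ are sums of squares of degree at most $d$. Membership in $\mathcal Q_d$ is an LMI constraint, and it implies nonnegativity on the unit cube.

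## 2 Sufficient LMI stability conditions for nonlinear time-delay systems

### 2.1 System data

Consider the system
$$\dot x(t)=f(x(t),x(t-1)),\quad t\ge0,\qquad x_0=\varphi, \tag{1}$$
where $f:\mathbb R^m\times\mathbb R^m\to\mathbb R^m$ is polynomial, $f(0,0)=0$ and $\varphi$ is continuous. The analysis takes place on $X=[-1,1]^m$. Any delay and any box centered at the origin reduce to this case by scaling. Fix $L\ge1$ such that
$$|f(x,y)-f(\bar x,\bar y)|\le L(|x-\bar x|+|y-\bar y|) \tag{2}$$
for all *complex* vectors $x,y,\bar x,\bar y$ of norm at most $4\sqrt m$.

**Definition 1.** The origin is *locally exponentially stable* (LES) if there are $\kappa,\mu>0$ such that $|x(t)|\le\kappa e^{-\mu t}\|\varphi\|_\infty$ whenever $\|\varphi\|_\infty$ is small enough.

System (1) is *exponentially stable on $X$* if, in addition, every solution that remains in $X$ for all $t\ge-1$ tends to zero.

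The *region of attraction* $\mathcal D$ is the set of $\varphi\in H^1$ whose solution remains in $\operatorname{int}X$ for all $t\ge-1$ and tends to zero.

If all solutions eventually remain in $X$, exponential stability on $X$ amounts to LES and global attractivity. As the box grows, $\mathcal D$ exhausts the unconstrained region of attraction in $H^1$. Note that $x_t\in H^1$ for $t\ge1$, for any continuous $\varphi$.

### 2.2 Legendre polynomials

The Legendre polynomials on $[-1,0]$ are $l_k(\theta)=\sum_{i=0}^k\binom ki\binom{k+i}i\theta^i$. Given an order $n\ge1$, let $\Pi$ be the orthogonal projection onto polynomials of degree less than $n$, and define
$$\zeta(\varphi)=\Big(\sqrt{2k+1}\int_{-1}^0l_k\varphi\Big)_{0\le k<n},\qquad z(\varphi)=(\varphi(0),\zeta(\varphi)),\qquad \xi(\varphi)=(z(\varphi),\varphi(-1)).$$
The corresponding variables are written $z=(x,\zeta)$ and $\xi=(z,y)$. If $\varphi$ takes values in $X$, then $\xi(\varphi)\in Z\times X$, where $Z=[-1,1]^{m(n+1)}$.

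Since $l_k(0)=1$ and $l_k(-1)=(-1)^k$, there is a unique polynomial $\varphi_z$ of degree at most $n$ with $z(\varphi_z)=z$. There is also a unique polynomial $\varphi_\xi$ of degree at most $n+1$ with $\xi(\varphi_\xi)=\xi$. Both depend linearly on their data. Define the quadratic forms
$$Q(\varphi)=\int_{-1}^0(\theta+1)|\varphi'(\theta)|^2\,d\theta,\qquad Q_n(z)=Q(\varphi_z),\qquad B(\xi)=\|\varphi_\xi'\|^2 .$$

**Lemma 1.** *Let $\varphi\in H^1$, $z=z(\varphi)$ and $\xi=\xi(\varphi)$. Then:*

1. *$\zeta(\varphi')=\zeta(\varphi_\xi')$, $\ \|\varphi'\|^2\ge B(\xi)$ and $Q(\varphi)\ge Q_n(z)$;*
2. *$\|\varphi-\Pi\varphi\|\le\|\varphi'\|/(2n)$ and $|y|^2\le|x|^2+2\|\varphi\|\|\varphi'\|$;*
3. *$2\zeta(\varphi)\cdot\zeta(\varphi')\le|x|^2-|y|^2+\|\varphi'\|^2/(3n)$;*
4. *$|\xi|^2\le5(|x|^2+B(\xi))$ and $B(\xi)\le1600\,n^6|\xi|^2$.*

*Proof.* See Appendix A. The bound $\|\varphi'\|^2\ge B(\xi)$ is the Bessel-Legendre inequality of [25]. $\square$

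### 2.3 Sufficient LMI conditions

The candidate functionals are
$$V(\varphi)=P(z(\varphi))+rQ(\varphi), \tag{3}$$
where $r>0$ and $P$ is a polynomial without constant or linear terms. Let $P_2$ be the quadratic part of $P$, and set
$$F(\xi)=\big(f(x,y),\zeta(\varphi_\xi')\big),\qquad \Sigma(\xi)=|f(x,y)|^2-B(\xi).$$
For $\gamma\in\{0,1\}$, consider the following conditions on $P$ of degree at most $d$, $r>0$ and $\varepsilon>0$:
$$P_2+rQ_n\ \text{ is positive definite}, \tag{4a}$$
$$-\nabla P\cdot F-r\Sigma-\gamma|z|^2(1-P)-\varepsilon|\xi|^2\in\mathcal Q_d, \tag{4b}$$
$$(P-1)|_{x_i=\pm1}\in\mathcal Q_d,\qquad i=1,\dots,m. \tag{4c}$$

The *box test* $\mathbf B(n,d)$ consists of (4a) and (4b) with $\gamma=0$. The *regional test* $\mathbf R(n,d)$ consists of (4a)–(4c) with $\gamma=1$. Both are LMI in $P$, $r$, $\varepsilon$ and the Gram matrices of the sums of squares.

**Theorem 1.** *If $\mathbf B(n,d)$ is feasible, then (1) is exponentially stable on $X$. If $\mathbf R(n,d)$ is feasible, then the origin is LES, and*
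$$\Omega(V)=\{\varphi\in H^1\text{ with values in }\operatorname{int}X:\ V(\varphi)<1\}$$
*is a positively invariant subset of $\mathcal D$.*

*Proof.* Along a solution with $x_t\in H^1$, Lemma 1 gives $\dot z=F(\xi)$ and
$$\dot V=\nabla P\cdot F+r\Sigma-r\big(\|x_t'\|^2-B(\xi)\big).$$
Hence there is $\varepsilon'>0$ such that
$$\dot V\le-\varepsilon|\xi|^2-r\big(\|x_t'\|^2-B(\xi)\big)\le-\varepsilon'|x_t|_1^2, \tag{5}$$
as long as $x_t$ takes values in $X$ and $\gamma P\le1$.

By (4a), there are $\rho\in(0,1)$ and $c_1,c_2>0$ such that $|z(\varphi)|\le\rho$ implies $P\le1$ and $c_1|z(\varphi)|^2\le V(\varphi)\le c_2|\varphi|_1^2$. If $|\varphi|_1$ is small, (5) prevents $|z|$ from reaching $\rho$ and gives $\dot V\le-(\varepsilon'/c_2)V$. For small continuous $\varphi$, the history at time $1$ has $|\cdot|_1$-norm $O(\|\varphi\|_\infty)$. This proves LES.

Let $\gamma=0$, and consider a solution that remains in $X$. Since $V$ is bounded below along it, (5) yields $\int_1^\infty|x_t|_1^2\,dt<\infty$. The solution therefore enters the local basin and tends to zero.

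Let $\gamma=1$ and $\varphi\in\Omega(V)$. As $P\le V$, (5) maintains $P\le V(\varphi)<1$ while the solution is in $X$. By (4c), the solution cannot reach $\partial X$. Convergence follows as before. $\square$

## 3 Necessity of LMI conditions: Recovering the region of attraction

Throughout this section the origin is LES. We fix a set $\mathcal K\subset\mathcal D$ that is compact for $\|\cdot\|_\infty$, and on which $\|\varphi'\|\le R$ for some $R$. The goal is to solve the regional test with $\mathcal K\subset\Omega(V)$. Each of the following steps occupies one subsection.

*Step 1.* Construct a Lipschitz functional of Zubov type.

*Step 2.* Reduce it to a function of finitely many Legendre projections.

*Step 3.* Pass from Lipschitz functions to polynomials and sums of squares.

*Step 4.* Conclude on the feasibility of (4).

### 3.1 A functional of Zubov type

Let $\operatorname{sat}$ be the projection onto $X$, and let $\bar f(\psi)=f(\operatorname{sat}\psi(0),\operatorname{sat}\psi(-1))$. Denote by $S_t$ the semiflow of $\dot x=\bar f(x_t)$, which coincides with (1) in $X$. For $\chi=\varphi-\psi$, (2) gives
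$$2\chi(0)\cdot(\bar f(\varphi)-\bar f(\psi))+|\chi(0)|^2-|\chi(-1)|^2\le(1+L)^2|\chi(0)|^2 . \tag{6}$$
The left-hand side is the derivative of $|S_t\varphi-S_t\psi|_0^2$ at $t=0$. Thus $S_t$ is Lipschitz for $|\cdot|_0$, uniformly on bounded time intervals.

The next lemma combines Yoshizawa's classical supremum construction with Zubov's normalization. See [11] for a related function in the delay-free case.

**Lemma 2.** *There are $\eta,\sigma\in(0,1)$, $K>0$ and $W:H^1\to[0,1+\eta]$, with $W(0)=0$, such that:*

1. *$|W(\varphi)-W(\psi)|\le K(|\varphi|_0+|\psi|_0)|\varphi-\psi|_0$;*
2. *$W\le1-\eta$ on $\mathcal K$, and $W(\psi)=1+\eta$ if $\psi(0)\notin(1-\sigma)X$;*
3. *$D^+W(S_t\psi)|_{t=0}\le-|\psi|_0^2\,(1+\eta-W(\psi))$ for all $\psi\in H^1$.*

*Proof.* By (6), $\|S_1\psi\|_\infty=O(|\psi|_0)$. So LES provides $\rho,\mu>0$ and $\kappa\ge1$, with $\kappa\rho\le\frac12$, such that
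$$|\psi|_0\le\rho\ \Longrightarrow\ |S_t\psi|_0\le\kappa e^{-2\mu t}|\psi|_0 .$$
By compactness and continuous dependence, there are $\sigma\in(0,\frac14]$ and $\alpha>0$ such that all solutions issued from $\mathcal K$ remain in $(1-2\sigma)X$ and satisfy $\alpha|x_t|_0\le\frac12e^{-2\mu t}$. Define
$$g(\psi)=\alpha|\psi|_0+\sigma^{-1}\operatorname{dist}\big(\psi(0),(1-2\sigma)X\big),\qquad \Gamma(\psi)=\min\Big\{1,\ \sup_{t\ge0}e^{\mu t}g(S_t\psi)\Big\}.$$

Choose $0\le T_1\le T_2$ with $e^{-\mu T_1}\le\alpha\rho$ and $\kappa e^{-\mu(T_2-T_1)}\le1$. If the supremum over $[0,T_2]$ is below $1$, then $|S_{T_1}\psi|_0\le\rho$. For $t\ge T_2$, the distance term then vanishes, and $e^{\mu t}g(S_t\psi)\le e^{\mu T_1}g(S_{T_1}\psi)$. Hence the supremum defining $\Gamma$ can be restricted to $[0,T_2]$, and $\Gamma$ is Lipschitz for $|\cdot|_0$.

Moreover, $\Gamma(0)=0$, $\Gamma\le\frac12$ on $\mathcal K$, and $\Gamma(\psi)=1$ if $\psi(0)\notin(1-\sigma)X$. If $\Gamma(\psi)<1$, then $\Gamma(\psi)\ge\alpha|\psi|_0$ and $\Gamma(S_t\psi)\le e^{-\mu t}\Gamma(\psi)$.

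Take an integer $k$ with $2k\mu\alpha^2\ge1$, and set
$$\eta=\tfrac12(3/4)^k,\qquad W=(1+\eta)\big(1-(1-\Gamma^2)^k\big).$$
Items 1 and 2 follow. Where $\Gamma<1$, we have $D^+W\le-2k\mu\Gamma^2(1+\eta-W)$, which gives item 3. Where $\Gamma=1$, $W$ is maximal and item 3 is immediate. $\square$

### 3.2 Reduction to finitely many projections

We use an infimal convolution, a standard regularization of Lyapunov functions [6]. Here only the distance between Legendre projections is penalized, so that the result is a function of $z$.

**Lemma 3.** *There are $n$, $r>0$, $\Lambda>0$ and a Lipschitz function $U$ on $Z$, with $U(0)=0$, such that:*

1. *$U(z)\ge1+\eta$ if $x\in\partial X$;*
2. *$U(z(\varphi))+rR^2\le1-\eta/2$ for $\varphi\in\mathcal K$;*
3. *for almost all $z\in Z$ and all $y\in X$, $|\nabla U(z)|\le2\Lambda|z|$ and*
$$\nabla U\cdot F+r\Sigma+|z|^2(1-U)\le-\tfrac\eta2|z|^2-\tfrac r2B . \tag{7}$$

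*Proof.* Let $\ell=(1+L)^2+1$ and $r=16\ell s$. We will choose $s>0$ small, then $\Lambda\ge2/\sigma^2$ large, and finally $n\ge16L^2$ large. Put $Q^+(\psi)=\int_{-1}^0(\theta+2)|\psi'|^2$, and define
$$U(z)=\min_{\psi\in H^1}\big\{W(\psi)+sQ^+(\psi)+\Lambda|z-z(\psi)|^2\big\}. \tag{8}$$
Minimizing sequences are bounded in $H^1$. The minimum is therefore attained, by compactness of the embedding into continuous functions and weak lower semicontinuity of $Q^+$. The function $U-\Lambda|z|^2$ is concave, so $U$ is locally Lipschitz. The choice $\psi=0$ gives $0\le U\le\Lambda|z|^2$.

If $x\in\partial X$, any $\psi$ satisfies either $W(\psi)=1+\eta$ or $|x-\psi(0)|\ge\sigma$. This proves item 1. The choice $\psi=\varphi$ proves item 2 as soon as $(2s+r)R^2\le\eta/2$.

For item 3, let $U$ be differentiable at $z\in Z$, let $\psi$ be a minimizer, and let $y\in X$. Set
$$\varphi=\varphi_\xi,\qquad\chi=\varphi-\psi,\qquad D=|z(\chi)|^2,\qquad b=\|\psi'\|^2 .$$
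Since $\Lambda D\le U(z)$, we have $D\le|z|^2$ and $|z(\psi)|\le2|z|$. Also $\nabla U(z)=2\Lambda z(\chi)$, which gives the gradient bound.

*Variation along the flow.* Use $S_t\psi$ in (8) at the point $z+tF(\xi)$, and let $t\downarrow0$. One has $D^+Q^+(S_t\psi)|_{t=0}\le2|\bar f(\psi)|^2-b$. The derivative of the squared distance is
$$2\chi(0)\cdot(\bar f(\varphi)-\bar f(\psi))+2\zeta(\chi)\cdot\zeta(\chi').$$
Lemma 1(3), Lemma 2(3) and (6) therefore give
$$\nabla U\cdot F\le-|\psi|_0^2(1+\eta-W(\psi))+s\big(2|\bar f(\psi)|^2-b\big)+(1+L)^2\Lambda D+\frac{\Lambda}{3n}\|\chi'\|^2 .$$
Now $|\psi|_0^2\ge|z|^2-2|z|\sqrt D$, $\ 0\le1+\eta-W\le2$ and $W(\psi)\le U(z)$. Using $4|z|\sqrt D\le\Lambda D+4|z|^2/\Lambda$, we obtain
$$\nabla U\cdot F+|z|^2(1-U)\le-\Big(\eta-\frac4\Lambda\Big)|z|^2+s\big(2|\bar f(\psi)|^2-b\big)+\ell\Lambda D+\frac{\Lambda}{3n}\|\chi'\|^2 . \tag{9}$$

*Variation towards $\varphi$.* Compare $\psi$ with $\psi+t\chi$ in (8), and let $t\downarrow0$. Lemma 2(1) and the convexity of $Q^+$ yield
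$$2\Lambda D\le2K|\psi|_0|\chi|_0+sQ^+(\varphi)\le\Lambda|\chi|_0^2+\frac{K^2}\Lambda|\psi|_0^2+2sB .$$
By Lemma 1(2), $|\chi|_0^2\le D+\|\chi'\|^2/(4n^2)$ and $|\psi|_0^2\le4|z|^2+b/(4n^2)$. Hence
$$\Lambda D\le\frac{4K^2}{\Lambda}|z|^2+2sB+\frac{1}{4n^2}\Big(\Lambda\|\chi'\|^2+\frac{K^2}\Lambda b\Big). \tag{10}$$

*Choice of the parameters.* Lemma 1(2) and $n\ge16L^2$ give
$$|\bar f(\psi)|^2\le4L^2|\psi(0)|^2+4L^2\|\psi\|\|\psi'\|\le36L^4|z(\psi)|^2+\tfrac14b .$$
The same bound applied to $\varphi$ gives $\Sigma\le36L^4|z|^2-\frac34B$. Combine these bounds with (9), (10) and $\|\chi'\|^2\le2(B+b)$. The left-hand side of (7) is then at most
$$-\Big(\eta-\frac{4+4\ell K^2}{\Lambda}-L^4(288s+36r)\Big)|z|^2-\frac{5r}8B-\frac s2b+\frac{C}{n}(B+b),$$
where $C$ depends only on $\Lambda,K,L$. Choosing $s$, $\Lambda$ and $n$ in the announced order proves (7). $\square$

### 3.3 From Lipschitz functions to sums of squares

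The next two lemmas are finite-dimensional, and $c$ denotes an absolute constant in both. Related results are the polynomial converse theorem [16] and the effective Positivstellensätze [3, 4]. We need versions that allow a zero at the origin and, for Section 4, are polynomial in the dimension.

**Lemma 4.** *Let $Z=[-1,1]^\nu$ and $M\ge\nu+m$. Let $F:Z\times X\to\mathbb R^\nu$ and $w:Z\times X\to\mathbb R$ be $M$-Lipschitz. Assume that a linear map $F_1$ and a quadratic form $w_2$ satisfy*
$$|F_1|\le M|\xi|,\quad|F-F_1|\le M|\xi|^2,\quad|w_2|\le M|\xi|^2,\quad|w-w_2|\le M|\xi|^3 .$$
*Let $U$ be Lipschitz on $Z$, with $U(0)=0$. Assume that, for almost all $z$ and all $y$,*
$$|\nabla U|\le M|z|,\qquad\nabla U\cdot F+w\le-|\xi|^2/M . \tag{11}$$
*Then there is a polynomial $P$ of degree at most $M^c$, without constant or linear terms, such that on $Z\times X$*
$$|P-U|\le\frac1{32M},\qquad\nabla P\cdot F+w\le-\frac{|\xi|^2}{16M}.$$

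**Lemma 5.** *Let $M\ge2$, and let $G$ be a polynomial of degree at most $M$ in at most $M$ variables. If $G(0)=0$ and $|\xi|^2/M\le G\le M$ on the unit cube, then $G-|\xi|^2/(8M)\in\mathcal Q_d$ for some $d\le M^c$.*

The proofs are given in Appendices B and C. The positivity condition requires no further construction.

**Lemma 6.** *If the origin is LES, then (4b) implies (4a), for either value of $\gamma$.*

*Proof.* Fix $z\neq0$, and consider the solution issued from $s\varphi_z$, with $s>0$ small. It is $O(s)$ uniformly in time, and $V(x_t)\to0$. Integrating the first inequality in (5) gives
$$V(s\varphi_z)\ge\varepsilon\int_0^\infty|z(x_t)|^2dt.$$
Since $z(x_0)=sz$ and $\dot z=O(s)$, the right-hand side is at least $c_zs^2$, with $c_z>0$. Divide by $s^2$ and let $s\to0$ to get $P_2(z)+rQ_n(z)\ge c_z$. $\square$

### 3.4 Necessary LMI conditions

**Theorem 2.** *Let the origin be LES. Let $\mathcal K\subset\mathcal D$ be compact for the uniform norm, with $\|\varphi'\|\le R$ on $\mathcal K$. Then, for some $n$ and $d$, the test $\mathbf R(n,d)$ has a solution such that*
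$$V(\varphi)\le P(z(\varphi))+rR^2<1,\qquad\forall\varphi\in\mathcal K .$$
*Consequently, the origin is LES if and only if some regional test is feasible. In that case, $\mathcal D$ is exactly the union of the certified sets $\Omega(V)$.*

*Proof.* Take $n,r,U$ from Lemma 3, and set $w=r\Sigma+|z|^2(1-U)$. By (7) and Lemma 1(4), Lemma 4 applies for some $M\ge1/\eta$. The resulting polynomial satisfies
$$-\nabla P\cdot F-r\Sigma-|z|^2(1-P)\ge|\xi|^2/(32M)\quad\text{on }Z\times X .$$
Lemma 5, with a larger constant, gives (4b). Lemma 6 gives (4a).

Since $|P-U|\le\eta/32$, the bound on $\mathcal K$ holds, and $P>1$ on the faces $x_i=\pm1$. Putinar's theorem [20] states that a polynomial that is positive on $\{g_1\ge0,\dots,g_k\ge0\}$ equals $\sigma_0+\sum_i\sigma_ig_i$ for some sums of squares $\sigma_i$, provided that some polynomial $C-|\xi|^2$ has this form. The proviso holds whenever the constraints include those of the cube. This gives (4c).

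The last two assertions follow from Theorem 1 and the choice of singletons for $\mathcal K$. $\square$

A prescribed set of initial functions can be imposed by one more linear constraint. For balls, this gives an exact characterization of the radius of attraction.

**Corollary 1.** *Let $0<R<1/\sqrt2$. The following statements are equivalent.*

1. *The origin is LES and $\{|\varphi|_1\le R\}\subset\mathcal D$.*
2. *For some $n$ and $d$, the test $\mathbf R(n,d)$ is feasible together with*
$$1-\varepsilon-rR^2-P-\varsigma\,(R^2-|x|^2-B)\in\mathcal Q_d,$$
*where $\varsigma$ is an unknown sum of squares of degree at most $d$.*

*Proof.* The elements of the ball take values in $\operatorname{int}X$ and satisfy $|x|^2+B\le R^2$. Statement 2 thus places the ball in $\Omega(V)$.

Conversely, the ball is compact for the uniform norm, so Theorem 2 applies. If $|x|^2+B(\xi)\le R^2$, then $\varphi_\xi$ lies in the ball, and so $1-rR^2-P(z)>0$. After decreasing $\varepsilon$, Putinar's theorem provides the representation. $\square$

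## 4 Necessity of LMI conditions: Estimation of the order $N^*$

We turn to the box test. The estimate rests on two facts. At frequencies below $n/8$, the Bessel-Legendre inequality determines the delayed signal up to an exponentially small error. Above these frequencies, approximate solutions of (1) carry very little energy.

### 4.1 The stability margin

The *residual* of a Lipschitz signal $x$ is $v=\dot x-f(x,x^-)$.

**Definition 2.** The *margin* $\delta$ is the largest number in $[0,1]$ such that $\delta\|x\|_T\le\|v\|_T$ for all $T>0$ and all $T$-periodic Lipschitz signals $x$ with values in $X$.

Thus $\delta$ is the inverse of an $L^2$ gain. For $f=Ax+A_dy$, it is the minimum over $\omega$ of the smallest singular value of $j\omega I-A-A_de^{-j\omega}$, capped at $1$.

**Lemma 7.** *If (1) is exponentially stable on $X$, then $\delta>0$.*

*Proof.* See Appendix D. $\square$

### 4.2 A frequency inequality

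**Lemma 8.** *Let $n\ge20$, $\omega\in\mathbb R$ and $0<\tau\le1$. For $\varphi\in H^1(-1,0;\mathbb C^m)$, set*
$$x=\varphi(0),\qquad\tilde y=\varphi(-1)-e^{-j\omega}x,\qquad u=\|\Pi(j\omega\varphi-\varphi')\| .$$
*Then*
$$\omega^2|x|^2-\|\varphi'\|^2+\frac n{54}|\tilde y|^2\le2\omega^2|x|^2\,\mathbf 1_{|\omega|>n/8}+(e^{-n}+\tau)|x|^2+\frac{3n^4}\tau u^2 . \tag{12}$$

*Proof. Case $|\omega|\le n/8$.* Let $\chi=\varphi-xe^{j\omega\theta}$ and $g=j\omega\varphi-\varphi'=j\omega\chi-\chi'$. Since $\chi(0)=0$, we have $\|g\|\le(1+|\omega|)\|\chi'\|\le n\|\chi'\|$.

The Taylor polynomial of degree $n-2$ of $e^{-j\omega\theta}$ at $-\frac12$ has uniform error at most
$$\frac{(|\omega|/2)^{n-1}}{(n-1)!}\le(e/8)^{n-1}\le\beta:=e^{1-n}.$$
So both $e^{-j\omega\theta}$ and $(\theta+1)e^{-j\omega\theta}$ are within $\beta$ of polynomials of degree less than $n$. Their integrals against $g$ therefore have norm at most $E:=u+n\beta\|\chi'\|$.

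The identity $(e^{-j\omega\theta}\chi)'=-e^{-j\omega\theta}g$ gives
$$e^{j\omega}\tilde y=\int_{-1}^0e^{-j\omega\theta}g,\qquad\int_{-1}^0e^{-j\omega\theta}\chi=\int_{-1}^0(\theta+1)e^{-j\omega\theta}g .$$
Hence $|\tilde y|\le E$ and $|\int e^{-j\omega\theta}\chi'|\le(1+|\omega|)E\le nE$. Expanding $\varphi'=j\omega xe^{j\omega\theta}+\chi'$, we get
$$\begin{aligned}\omega^2|x|^2-\|\varphi'\|^2+n|\tilde y|^2&\le-\|\chi'\|^2+n^2|x|E+nE^2\\&\le-(1-2n^3\beta^2)\|\chi'\|^2+n^3\beta|x|\|\chi'\|+n^2|x|u+2nu^2 .\end{aligned}$$
For $n\ge20$, we have $2n^3\beta^2\le\frac12$ and $\frac12n^6\beta^2\le e^{-n}$. The first two terms are thus at most $e^{-n}|x|^2$. Finally, $n^2|x|u\le\tau|x|^2+n^4u^2/(4\tau)$, which gives (12).

*Case $|\omega|>n/8$.* Here $|\omega|\|\Pi\varphi\|\le\|\varphi'\|+u$. Lemma 1(2) gives $\|\varphi\|\le9(\|\varphi'\|+u)/n$, and then
$$n|\varphi(-1)|^2\le n|x|^2+27\|\varphi'\|^2+9u^2 .$$
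Hence $n|\tilde y|^2\le4n|x|^2+54\|\varphi'\|^2+18u^2$. Since $4n/54\le\omega^2$, (12) follows. $\square$

### 4.3 High frequencies of approximate solutions

Bounded entire solutions of analytic delay equations are analytic [14]. The following lemma is a quantitative counterpart for signals with a residual. Its constants do not depend on the period.

**Lemma 9.** *Let $x$ be Lipschitz and $T$-periodic, with values in $X$ and residual $v$. Let $\dot x_{>\Omega}$ be the part of the Fourier series of $\dot x$ with frequencies $|\omega|>\Omega$. Then*
$$\|\dot x_{>\Omega}\|_T\le2\|v\|_T+18L\,e^{-\Omega/(8L)}\|x\|_T .$$

*Proof.* Let $a=1/(4L)$, and let $g$ be the centered Gaussian density of variance $a^2$. Set $k(t)=\mathbf 1_{t>0}-\int_{-\infty}^tg$. Then $\|k\|_{L^1}\le a$, and $(k*h)'=h-g*h$ for bounded $h$. In particular,
$$x=g*x+k*\big(f(x,x^-)+v\big).$$

On the strip $|\operatorname{Im}t|\le a$, we have $|g(t)|\le2g(\operatorname{Re}t)$. Thus $g*x$ is analytic there and bounded by $2\sqrt m$. Consider the $T$-periodic functions that are continuous on the strip, analytic inside it, and bounded by $4\sqrt m$. By (2) and $2La=\frac12$, the map
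$$\hat x\mapsto g*x+k*f(\hat x,\hat x^-)$$
is a contraction of this set into itself. Let $\hat x$ be its fixed point.

Young's inequality on each horizontal line gives $\|\hat x(\cdot\pm ja)\|_T\le4\|x\|_T$. On the real line, it gives $\|x-\hat x\|_T\le2a\|v\|_T$. The Fourier multiplier of $h\mapsto h-g*h$ takes values in $[0,1]$, so
$$\|\dot x-\hat x'\|_T\le2L\|x-\hat x\|_T+\|v\|_T\le2\|v\|_T .$$
Finally, Parseval's identity on the two boundary lines gives
$$\|\hat x'_{>\Omega}\|_T\le\sqrt{32}\,\|x\|_T\sup_{\omega>\Omega}\omega e^{-a\omega}\le6\|x\|_T\cdot3Le^{-a\Omega/2}.\qquad\square$$

### 4.4 Necessary LMI conditions at an explicit order

For $\delta>0$, define
$$N^*=\big\lceil2106L^2+64L\ln(37L/\delta)\big\rceil,\qquad\varepsilon_0=\frac{\delta^2}{12L^2}. \tag{13}$$

**Lemma 10.** *Let $\delta>0$ and $n\ge N^*$. Let $z$ be Lipschitz with values in $Z$, let $y$ be measurable with values in $X$, and let both be $T$-periodic. Then*
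$$\oint\big((1+\varepsilon_0)\Sigma+\varepsilon_0(|x|^2+B)\big)\le\frac{5n^4}{\delta^2}\|\dot z-F(z,y)\|_T^2 .$$

*Proof.* In this proof, all norms of signals are $\|\cdot\|_T$. Set $u=\dot z-F$ and $\tilde y=y-x^-$, and let $v$ be the residual of $x$.

Apply Lemma 8, with $\tau=\delta^2$, to each Fourier coefficient $\varphi$ of $t\mapsto\varphi_{\xi(t)}$. The vector $\zeta(j\omega\varphi-\varphi')$ is the corresponding coefficient of the $\zeta$-component of $u$. Summing over the frequencies and using Lemma 9, we obtain
$$\|\dot x\|^2-\oint B+\frac n{54}\|\tilde y\|^2\le16\|v\|^2+\big(1296L^2e^{-n/(32L)}+e^{-n}+\delta^2\big)\|x\|^2+\frac{3n^4}{\delta^2}\|u\|^2 .$$
By (13), the coefficient of $\|x\|^2$ is at most $2\delta^2$, and $n/54\ge38L^2+1$. Add $\delta^2\|x\|^2$ to both sides, and use
$$\delta^2\|x\|^2\le\|v\|^2\le2L^2\|\tilde y\|^2+2\|u\|^2 .$$
This yields
$$\|\dot x\|^2-\oint B+\delta^2\|x\|^2+\|\tilde y\|^2\le\frac{4n^4}{\delta^2}\|u\|^2 .$$

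Write $f$ for $f(x,y)$. Then $|f|^2\le|\dot x|^2+\varepsilon_0|f|^2+|u|^2/\varepsilon_0$. Also $\|f\|\le L(2\|x\|+\|\tilde y\|)$, so that
$$2\varepsilon_0\|f\|^2+\varepsilon_0\|x\|^2\le\delta^2\|x\|^2+\|\tilde y\|^2 .$$
Therefore $\oint(\Sigma+\varepsilon_0|f|^2+\varepsilon_0|x|^2)\le5n^4\delta^{-2}\|u\|^2$. It remains to substitute $|f|^2=\Sigma+B$. $\square$

**Theorem 3.** *The following statements are equivalent.*

1. *System (1) is exponentially stable on $X$.*
2. *The origin is LES and $\delta>0$.*
3. *The test $\mathbf B(n,d)$ is feasible for some $n$ and $d$.*

*If they hold, then for every $n\ge N^*$ the test $\mathbf B(n,d)$ is feasible for some $d\le C(n/\delta)^c$. Here $c$ is absolute, and $C$ depends only on $m$, the degree of $f$ and a bound on its coefficients. For fixed values of these data and of $L$, the LMI at order $N^*$ has size $\exp(O(\ln^2(2/\delta)))$.*

*Proof.* Lemma 7 gives $1\Rightarrow2$, and Theorem 1 gives $3\Rightarrow1$. Assume statement 2, and let $n\ge N^*$. Set $r=1+\varepsilon_0$ and $w=r\Sigma$.

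By Lemmas 1(4) and 10, there is $M\le C(n/\delta)^c$, with $M\ge\deg f$, that has two properties. First, $F$ and $w$ satisfy the assumptions of Lemma 4. Second, the action
$$\mathcal A=\int_0^T\big(M|\dot z-F|^2-w-|\xi|^2/M\big)\,dt$$
is nonnegative on every path with $z(T)=z(0)$. Here a path consists of a Lipschitz $z$ with values in $Z$ and a measurable $y$ with values in $X$.

Following the required-supply construction of Willems [26], let $U(z)$ be the infimum of $\mathcal A$ over the paths from $0$ to $z$, of any duration. Then $U(0)=0$. The segment from $z_1$ to $z_2$, run at speed $s=\max(|z_1|,|z_2|)$ with $y=0$, has action at most $M_1s|z_2-z_1|$, where $M_1$ is a fixed power of $M$.

Closing paths by segments shows that $U$ is finite. Concatenation shows that $U(z_2)-U(z_1)$ is at most the action of any path from $z_1$ to $z_2$. Hence $U$ is Lipschitz, and $|\nabla U|\le M_1|z|$ almost everywhere. At an interior point of differentiability, the path $z+tF(z,y)$ with constant $y$ gives
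$$\nabla U\cdot F+w\le-|\xi|^2/M .$$

Lemma 4, with the constant $M_1$, now provides $P$. By Markov's inequality, the degree and the uniform norm of $G=-\nabla P\cdot F-r\Sigma$ are bounded by a fixed power of $M$. Lemma 5 gives (4b), with $d$ bounded by a fixed power of $M$. Lemma 6 gives (4a).

Finally, the test involves $m(n+2)+1$ Gram matrices of size at most $(d+1)^{m(n+2)}$. This gives the last assertion. $\square$

**Remark 1.** The order can be read from a decay estimate. Suppose that all solutions with $X$-valued initial functions remain in $X$ and satisfy $|x(t)|\le\kappa e^{-\mu t}\|\varphi\|_\infty$. Set $T_0=1+\mu^{-1}\ln(2\kappa)$. Gronwall's lemma gives inequality (D.1) with $C_0=e^{2LT_0}$. Hence $\delta\ge e^{-2LT_0}/(2T_0)$ and $N^*=O(L^2T_0)$.

## 5 An example: Optimality of the order

Identify $\mathbb R^4$ with $\mathbb C^2$ through $x=(p,q)$. For $0<\eta\le1$, consider
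$$\begin{aligned}\dot p&=\big(2\pi j-a(p)+10^{-5}|q-q^-|^2\big)p, & a(p)&=\eta+\big(|p|^2-\tfrac14\big)^2,\\ \dot q&=g(p,q), & g(p,q)&=2\pi jp(1+\lambda q)^2-q+p+\lambda pq,\end{aligned} \tag{14}$$
where $\lambda=1/50$. These systems have degree five and uniformly bounded coefficients, so one value of $L$ serves for all $\eta$.

**Lemma 11.** *System (14) is exponentially stable on $X$, with $\delta\ge\eta/53$.*

*Proof.* The linearization is delay-free and triangular, with diagonal entries $2\pi j-\eta-\frac1{16}$ and $-1$. The origin is thus LES. By Theorem 3, it suffices to bound $\delta$.

On $X$, we have $|p|,|q|\le\sqrt2$, $\ \eta\le a\le5$, $\ \operatorname{Re}\partial_qg\le-\frac12$ and $|\partial_pg|\le8$. Take a periodic signal in $X$ with residual $v$. Write $\Delta p=p-p^-$ and $\Delta q=q-q^-$, and let all norms be $\|\cdot\|_T$.

Integrating the derivatives of $|q|^2$ and $|\Delta q|^2$ over a period gives
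$$\|q\|\le16\|p\|+2\|v\|,\qquad\|\Delta q\|\le16\|\Delta p\|+4\|v\| .$$
Integrating $(e^{-2\pi jt}p)'$ over intervals of length one gives
$$\|\Delta p\|\le\|\dot p-2\pi jp\|\le\|ap\|+4\cdot10^{-5}\|\Delta q\|+\|v\| .$$
Thus $\|\Delta q\|\le32\|ap\|+40\|v\|$. Integrating the derivative of $|p|^2$, and using $\|ap\|^2\le5\oint a|p|^2$, we get
$$\oint a|p|^2\le2\cdot10^{-5}\|\Delta q\|^2+\|p\|\|v\|\le\frac12\oint a|p|^2+\|v\|^2+\|p\|\|v\| .$$
Since $a\ge\eta$, this implies $\|p\|\le3\|v\|/\eta$, and then $\|q\|\le50\|v\|/\eta$. $\square$

The obstruction comes from the diagonal Padé approximant of the delay. Its link with Legendre projections is known; see [10, 19].

**Lemma 12.** *For every $n\ge1$, there are $k\in\{1,\dots,n\}$ and a complex scalar polynomial $\phi$ of degree $n$ with the following properties, where $\omega=2\pi k$. The polynomial $j\omega\phi-\phi'$ is a multiple of $l_n$, and*
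$$\phi(0)=1,\quad|\phi(-1)|=1,\quad\|\phi'\|\le\omega,\quad\|\Pi\phi\|\le1,\quad|\phi(-1)-1|\ge(2e^\pi)^{-n}.$$

*Proof.* For $s=j\omega\ne0$, let $\phi=\frac{n!}{(2n)!}\sum_{i=0}^ns^{n-i}l_n^{(i)}$. Then $s\phi-\phi'=b\,l_n$ for some $b\ne0$, and so $\Pi\phi=\phi'/s$. Moreover, $\phi(0)=D(s)$ and $\phi(-1)=D(-s)$, where
$$D(s)=\sum_{i=0}^n\binom ni\frac{(2n-i)!}{(2n)!}s^i=1+\frac s2+\cdots .$$
The coefficient of $s^i$ is at most $1/(2^ii!)$, so $|D(s)|\le e^{|s|/2}$.

Multiply the identity $s\phi'-\phi''=b\,l_n'$ by $(\theta+1)\overline{\phi'}$, integrate, and take real parts. Since $l_n$ is orthogonal to $((\theta+1)\phi')'$, integration by parts gives
$$\|\phi'\|^2=|\phi'(0)+b|^2-|b|^2=\omega^2|D(s)|^2-|b|^2 .$$
Hence $D(s)\ne0$. After dividing $\phi$ by $D(s)$, all the properties hold except possibly the last.

The polynomial $E(s)=(D(-s)-D(s))/s$ has degree less than $n$, and $E(0)=-1$. Its $n$-th finite difference on the nodes $2\pi jk$, $0\le k\le n$, vanishes. So $|E(2\pi jk)|\ge2^{-n}$ for some $1\le k\le n$. For this $k$,
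$$|\phi(-1)-1|=|sE(s)/D(s)|\ge2^{-n}e^{-\pi n}.\qquad\square$$

**Theorem 4.** *For every $n\ge1$, some system (14) is exponentially stable on $X$ with $\delta\ge10^{-7}e^{-17n}$, while $\mathbf B(n',d)$ is infeasible for all $n'\le n$ and all $d$.*

*Proof.* As in the example of [8], we integrate the dissipation inequality along a periodic test signal. Let
$$p(t)=\tfrac12e^{2\pi jt},\qquad q(t)=\frac{p(t)}{1-\lambda p(t)}=\sum_{i\ge1}c_ie^{2\pi jit},\qquad c_i=50\cdot100^{-i}.$$
Then $\dot q=g(p,q)$. Take $k$ and $\phi$ from Lemma 12. Let $\psi_t$ be the history $x_t$ of $x=(p,q)$, modified in one place: the harmonic $c_ke^{2\pi jk(t+\theta)}$ of $q$ is replaced by $c_ke^{2\pi jkt}\phi(\theta)$.

We have $\psi_t(0)=x(t)$. The $q$-components of $\psi_t(0)$ and $\psi_t(-1)$ are at the constant distance $c_k|\phi(-1)-1|$. Choose
$$\eta=10^{-5}c_k^2|\phi(-1)-1|^2\in[10^{-5}e^{-17n},1].$$
Then $\dot x(t)=f(\psi_t(0),\psi_t(-1))$, and Lemma 11 gives the bound on $\delta$.

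Let $\xi(t)=\xi(\psi_t)$, computed at an order $n'\le n$. It belongs to $Z\times X$, by Lemma 12 and $\sum_ic_i<1$. Since $\partial_t\psi_t-\psi_t'$ is a multiple of $l_n$, we have $\dot z=F(\xi)$. Lemma 1(1), Parseval's identity and $\|\phi'\|\le2\pi k$ give
$$\oint B\le\oint\|\psi_t'\|^2\le\oint|\dot x|^2,$$
that is, $\oint\Sigma\ge0$. Integrating (4b) with $\gamma=0$ over one period would give $0\le r\oint\Sigma\le-\varepsilon\oint|\xi|^2<0$, which is impossible. $\square$

On the family (14), the order needed to certify all systems of margin at least $\delta$ is therefore $\Theta(\ln(1/\delta))$ as $\delta\to0$. The lower bound holds even if $P$ is allowed to be any $C^1$ function.

## 6 Conclusions

Legendre-based LMI are asymptotically exact for polynomial systems with one constant delay. The functionals (3) characterize exponential stability on a box, and their sublevel sets recover the region of attraction. For the box test, the required order grows like the logarithm of the inverse margin, and this growth cannot be improved.

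These results are theoretical. The constants in (13) are not optimized, and the degree bound is not claimed to be sharp. No explicit order is given for the regional test. Such an estimate, numerical experiments, and extensions to several or time-varying delays remain for future work.

## Appendix A. Proof of Lemma 1

*Item 1.* The function $\chi=\varphi-\varphi_\xi$ vanishes at both endpoints, and $\Pi\chi=0$. By integration by parts, $\chi'$ is orthogonal to all polynomials of degree at most $n$. This gives the first two claims. For $\chi=\varphi-\varphi_z$, we similarly have
$$\int(\theta+1)\varphi_z'\cdot\chi'=-\int((\theta+1)\varphi_z')'\cdot\chi=0 .$$
Hence $Q(\varphi)=Q_n(z)+Q(\chi)$.

*Item 2.* Let $\varpi=-\theta(1+\theta)\le\frac14$. Legendre's equation reads $(\varpi l_k')'=-k(k+1)l_k$. Bessel's inequality for the weight $\varpi$ then gives $\sum_kk(k+1)|\zeta_k|^2\le\int\varpi|\varphi'|^2$, where $\zeta_k$ runs over all the normalized Legendre coefficients of $\varphi$. This proves the first claim. The second follows by integrating $(|\varphi|^2)'$.

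*Item 3.* Let $\tilde\varphi=\varphi-\Pi\varphi$. It is orthogonal to $(\Pi\varphi)'$, so
$$2\zeta(\varphi)\cdot\zeta(\varphi')=2\int\varphi\cdot\varphi'-2\int\tilde\varphi\cdot\tilde\varphi'=|x|^2-|y|^2-|\tilde\varphi(0)|^2+|\tilde\varphi(-1)|^2 .$$
The identity $\sum_{k<n}(2k+1)l_k=\frac12(l_n+l_{n-1})'$ and an integration by parts give $\tilde\varphi(0)=\frac12\int(l_n+l_{n-1})\varphi'$. Hence
$$|\tilde\varphi(0)|^2\le\frac n{4n^2-1}\|\varphi'\|^2\le\frac{\|\varphi'\|^2}{3n}.$$
By reflection, the same bound holds at $-1$.

*Item 4.* The first bound follows from $\|\varphi_\xi\|_\infty^2\le2(|x|^2+B)$. For the second, note that $\|\Pi\varphi_\xi\|_\infty\le n|\zeta|$. The coefficients of $l_n$ and $l_{n+1}$ in $\varphi_\xi$ therefore have norm at most $2n|\xi|$. Thus $\|\varphi_\xi\|_\infty\le5n|\xi|$, and Markov's inequality gives $\|\varphi_\xi'\|_\infty\le2(n+1)^2\cdot5n|\xi|\le40n^3|\xi|$. $\square$

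## Appendix B. Proof of Lemma 4

In this appendix and the next, $a\lesssim b$ means $a\le M^cb$ for an absolute $c$. Write $\mathcal H[U]=\nabla U\cdot F+w$.

### B.1 A quadratic solution near the origin

Take a smooth periodic curve $(z,y)$ in the interior of $Z\times X$. Mollify $U$, integrate its derivative along the curve, and let the mollification radius tend to zero. By (11),
$$\oint\big(w+|\xi|^2/M\big)\le\oint M|z||\dot z-F|\le\oint\Big(\frac{|\xi|^2}{2M}+\frac{M^3}2|\dot z-F|^2\Big).$$
Letting the amplitude tend to zero shows that, for all sinusoids $(z,y)$,
$$\oint\Big(w_2+\frac{|\xi|^2}{2M}-\frac{M^3}2|\dot z-F_1|^2\Big)\le0 .$$

We use the Kalman-Yakubovich-Popov lemma [21] in the following form. Let $\dot z=Az+B_0u$ be controllable, with no eigenvalue of $A$ on the imaginary axis. If a quadratic form $h(z,u)$ has nonpositive mean on all sinusoidal solutions, then some quadratic form $P_0$ satisfies $\nabla P_0\cdot(Az+B_0u)+h\le0$ identically.

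Apply it to $\dot z=-z+u_1$, with input $(u_1,y)$. We obtain $P_0$ such that, for all $\xi$ and all $s\in\mathbb R^\nu$,
$$\nabla P_0\cdot s+w_2+\frac{|\xi|^2}{2M}\le\frac{M^3}2|s-F_1|^2 .$$
Taking $y=0$ and $|s|=|z|$ gives $|\nabla P_0|\le M^6|z|$. Taking $s=F_1$ gives
$$\mathcal H[P_0]+|\xi|^2/(2M)\lesssim|\xi|^3 .$$
Letting $z\to0$ in (11) gives $w(0,y)\le-|y|^2/M$. Hence we also have
$$\mathcal H[P_0]+|\xi|^2/M\lesssim|z| .$$
Use the first of these two bounds for small $|\xi|$, and the second otherwise. We find $\rho\le1$, with $1/\rho\lesssim1$, such that
$$\mathcal H[P_0]\le-|\xi|^2/(4M)\qquad\text{for }|z|\le\rho,\ y\in X .$$

### B.2 Gluing

The gradient of a maximum or minimum of two Lipschitz functions is almost everywhere one of their two gradients. Set $a=1/(16M^2)$ and $\bar U=\max(U,P_0)+a|z|^2$. For $|z|\le\rho$, we then have $\mathcal H[\bar U]\le-|\xi|^2/(8M)$ almost everywhere. Both $\bar U-U$ and $\bar U-P_0$ lie between $a|z|^2$ and $M^7|z|^2$.

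Define $\rho>\rho_1>\rho_2>0$ and $c_1,c_2$ by
$$c_1=\tfrac12a\rho^2=M^7\rho_1^2,\qquad c_2=\tfrac12a\rho_1^2=M^7\rho_2^2,$$
and set
$$\hat U=\begin{cases}\max(P_0,\bar U-c_2),&|z|\le\rho_1,\\ \min(\bar U,U+c_1)-c_2,&\rho_1\le|z|\le\rho,\\ U+c_1-c_2,&|z|\ge\rho .\end{cases}$$
The formulas agree on the two spheres, so $\hat U$ is Lipschitz, with constant $\lesssim1$. It satisfies $\mathcal H[\hat U]\le-|\xi|^2/(8M)$ almost everywhere, and $\hat U=P_0$ for $|z|\le\rho_2$. Also $|\hat U-U|\lesssim\rho^2$. After decreasing $\rho$, we may assume $|\hat U-U|\le1/(64M)$.

### B.3 Polynomial smoothing

Extend $E=\hat U-P_0$ to a function on $\mathbb R^\nu$, supported in $2Z$, with Lipschitz constant $\lesssim1$. Let $0<\sigma<\rho_2/2$. Consider Landau's kernel
$$J(s)=J_0\big(1-|s|^2/(16\nu)\big)_+^k,\qquad\int J=1 .$$
Bounding $J_0$ by means of the mass of the ball $|s|\le\sigma/2$ gives
$$\int_{|s|\ge\sigma}(J+|\nabla J|)\le2(1+k)\Big(\frac{8\sqrt\nu}\sigma\Big)^\nu\exp\Big(-\frac{3(k-1)\sigma^2}{64\nu}\Big).$$
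This is at most $\sigma$ for some $k$ polynomial in $\nu$ and $1/\sigma$.

The function $E_\sigma(z)=(J*E)((1-\sigma)z)$ is a polynomial of degree at most $2k$ on $Z$, since only arguments $|s|\le3\sqrt\nu$ contribute. For $z\in Z$ and $|s|\le\sigma$, the point $(1-\sigma)z-s$ lies in $Z$, at distance $\lesssim\sigma$ from $z$. Averaging the properties of $\hat U$ over these points yields
$$|E_\sigma-E|\lesssim\sigma,\qquad\mathcal H[P_0+E_\sigma]+|\xi|^2/(8M)\lesssim\sigma .$$
For $|z|\le\rho_2/2$, only the tail $|s|\ge\sigma$ contributes. There, $E_\sigma$ and its first two derivatives are $\lesssim\sigma$ in norm.

Set $P=P_0+E_\sigma-E_\sigma(0)-\nabla E_\sigma(0)\cdot z$. Then $|P-\hat U|\lesssim\sigma$, and
$$\mathcal H[P]+|\xi|^2/(8M)\lesssim\sigma|\xi|^2 .$$
Indeed, for $|z|\le\rho_2/2$ this follows from $|\nabla(P-P_0)|\lesssim\sigma|z|$. Elsewhere it follows from the preceding display and $1\lesssim|\xi|^2$. Taking $\sigma=M^{-c}$, with $c$ large enough, concludes the proof. $\square$

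## Appendix C. Proof of Lemma 5

We reduce to a positive definite matrix polynomial, for which a qualitative representation is given in [23]. We then approximate its square root and certify the remainder in the Chebyshev basis, in the spirit of [7].

Let $H_0(\xi)=\int_0^1(1-t)\nabla^2G(t\xi)\,dt$. Since $\nabla G(0)=0$, we have $G=\xi^\top H_0\xi$. Moreover, $H_0(0)\succeq I/M$. By Markov's inequality, $H_0$ and its derivatives are $\lesssim1$ on the cube. So $H_0\succeq I/(2M)$ for $|\xi|\le\rho$, where $1/\rho\lesssim1$.

Set $H_1=H_0+\lambda(|\xi|^2I-\xi\xi^\top)$ with $\lambda>0$, so that $G=\xi^\top H_1\xi$ and $H_1\succeq H_0$. For $|\xi|\ge\rho$, decompose a vector $s$ into $s_1$ parallel to $\xi$ and $s_2$ orthogonal to $\xi$. Then
$$s^\top H_1s\ge|s_1|^2/M-2|H_0||s_1||s_2|+(\lambda\rho^2-|H_0|)|s_2|^2 .$$
For a suitable $\lambda\lesssim1$, we thus have $H_1\succeq I/(2M)$ on the whole cube. The spectrum of $H=H_1-I/(4M)$ then lies in $[\alpha,\beta]$, with $\alpha=1/(4M)$ and $\beta\lesssim1$.

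Let $h(t)=\sqrt\beta\sum_{i\le k}\binom{1/2}i(t/\beta-1)^i$. Then $|h(t)-\sqrt t|\le\sqrt\beta\,e^{-k\alpha/\beta}$ on $[\alpha,\beta]$. The symmetric matrix polynomial $E=H-h(H)^2$ has degree at most $2kM$, and norm at most $3\beta e^{-k\alpha/\beta}$ on the cube.

Expand $E=\sum_\iota E_\iota T_\iota$ in tensor products of Chebyshev polynomials. There are at most $(2kM+1)^M$ terms, and $|E_\iota|\le2^M\sup|E|$. Hence, for some $k\lesssim1$,
$$\sum_\iota|E_\iota|\le3\beta(4kM+2)^Me^{-k\alpha/\beta}\le\frac1{8M}.$$

In one variable, $1-T_i(t)^2$ is $1-t^2$ times a square. By telescoping, $1-T_\iota^2\in\mathcal Q_{4kM}$. The same then holds for $1\pm T_\iota=\frac12(1\pm T_\iota)^2+\frac12(1-T_\iota^2)$. The identity
$$G-\frac{|\xi|^2}{8M}=|h(H)\xi|^2+\Big(\frac1{8M}-\sum_\iota|E_\iota|\Big)|\xi|^2+\frac12\sum_{\iota,\pm}(1\pm T_\iota)\,\xi^\top(|E_\iota|I\pm E_\iota)\xi$$
now shows that the left-hand side belongs to $\mathcal Q_{4kM+2}$. $\square$

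## Appendix D. Proof of Lemma 7

Choose $\rho>0$ such that the LES estimate holds for $\|\varphi\|_\infty\le\rho$, with solutions remaining in $X$. All signals below are Lipschitz and take values in $X$.

We claim that there are $T_1,\eta>0$ such that $\int_0^{T_1}|v|\le\eta$ implies $\|x_t\|_\infty\le\rho$ for some $t\in[0,T_1]$. Otherwise, there are signals $x^k$ on $[-1,k]$ with $\int_0^k|v^k|\le1/k$ and $\|x^k_t\|_\infty>\rho$ on $[0,k]$. The functions $x^k(t)-\int_0^tv^k$ are uniformly Lipschitz on $[0,k]$. A subsequence of $x^k$ therefore converges locally uniformly on $[0,\infty)$. The limit solves (1) for $t\ge1$, remains in $X$, and satisfies $\|x_t\|_\infty\ge\rho$ for all $t\ge1$. This contradicts exponential stability on $X$.

Next, there are $T_0,C_0$ such that every signal on $[-1,T_0]$ satisfies
$$\|x_{T_0}\|_\infty\le\frac12\|x_0\|_\infty+C_0\int_0^{T_0}|v| . \tag{D.1}$$
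If $\int_0^{T_1}|v|>\eta$, it suffices to take $T_0\ge T_1$ and $C_0\ge\sqrt m/\eta$. Otherwise, there is $t_0\in[0,T_1]$ with $\|x_{t_0}\|_\infty\le\min(\rho,\|x_0\|_\infty)$. For $T_0$ large, independently of the signal, the exact solution issued from $x_{t_0}$ has halved its norm by time $T_0$. Gronwall's lemma then gives (D.1).

For a periodic signal, apply (D.1) from every starting time, and take $L^2$ norms over a period. The function $b(t)=\|x_t\|_\infty$ satisfies $\|b\|_T\le\frac12\|b\|_T+C_0T_0\|v\|_T$. Hence $\|x\|_T\le2C_0T_0\|v\|_T$. $\square$

The standard facts on delay equations and on Legendre polynomials used above can be found in [9] and [12]. Markov's inequality and the Chebyshev identities are in [22].
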